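# INSENSITIVITY AND METASTABILITY OF LOSS NETWORKS WITH MOBILE CUSTOMERS

Claude

*Autonomous unpublished manuscript*

Antunes, Fricker, Robert and Tibi showed that a large symmetric loss network with mobile customers and exponential residence times can have several stable equilibria. They conjectured that it is metastable. Here the same network is studied when the number of moves of a customer and its residence times have an arbitrary joint law, subject only to a moment condition. Every mean-field trajectory approaches the set of equilibrium points. These are the critical points of an explicit function of $K$ variables, where $K$ is the number of classes, and an isolated one is stable exactly when it is a local minimum. A network of $N$ nodes stays in a well of depth $\Delta$ of this function for a time at least $\exp(N\Delta-o(N))$. The function depends only on mean residence times, so all these conclusions are insensitive. The proofs rest on one inequality for the finite network, obtained by counting its histories backward in time.

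**1. Introduction.** The stationary law of a classical loss network depends on the holding times only through their means [4, 13]. This property comes from a product form, which is lost when customers move and can be rejected on their way. For such networks the existing theory [1, 11, 14] uses exponential distributions at every step. The purpose of this paper is to remove that assumption and to obtain an explicit bound on the lifetime of the stable regimes.

*Description.* There are $N$ identical nodes of finite capacity and $K$ classes of customers. Customers arrive at each node according to a Poisson process. Each brings an *itinerary* $(s_1,\dots,s_J)$: it intends to spend a time $s_1$ at its arrival node, then a time $s_2$ at another node chosen at random, and so on. It is lost as soon as it reaches a node without enough room. The variables $J,s_1,s_2,\dots$ may be dependent, deterministic or heavy-tailed. In a cellular network, this allows general call durations together with general dwell times in the cells.

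*Outline of the paper.* Let $w_{k,j}$ be the arrival rate of class $k$ multiplied by the mean of $s_j\mathbb 1_{\{J\ge j\}}$ for that class. Section 2 builds from these numbers a function $\phi$ on a box of $\mathbb R^K$ and a function $g$ on the set of occupancy distributions. They extend the two energy functions of [1]. The following results are then proved.

- Every limiting trajectory approaches the equilibrium points, which correspond to the critical points of $\phi$ (Theorem 2). If there is only one, the stationary state of the network converges to it.
- An isolated equilibrium point is stable if and only if it corresponds to a local minimum of $\phi$ (Theorem 3).
- In a well of $\phi$, the network needs a time at least $e^{Nh-o(N)}$ to raise $g$ by $h$ (Theorem 4).

The last bound appears to be new even for exponential distributions. It is complemented by an upper bound of exponential order. The exact exponent is not determined here, and it is not claimed to be insensitive.

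*An energy function on paths.* With general distributions the state of a node is infinite dimensional. The analysis follows instead the path of the $K$ proportions of nodes that can accept each class. Once this path is fixed, the positions of the customers can be summed out from the last event to the first, which bounds the law of the network by an explicit product measure (Theorem 1). A comparison between remainders in Young's inequality shows that the exponent of this bound dominates an energy difference plus a nonnegative dissipation.

*Earlier work on multiple stable points.* In the exponential case, $g$, $\phi$ and the correspondence between their minima are due to Antunes et al. [1]. Tibi [14] derived metastability from an assumed extension of the theory of Freidlin and Wentzell [5], and identified $g$ with the quasipotential of a modified process. Puhalskii [11] proved a large deviation principle and metastability for the exponential network itself, with exponents given by variational problems. Entropic Lyapunov functions for finite state models are studied by Budhiraja et al. [3]. For bistability caused by rerouting, see Gibbens, Hunt and Kelly [6], Martirosyan and Robert [9] and Olesker-Taylor [10].

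*General service times in large networks.* The long-time behavior of mean-field networks with general service times is understood in few cases. Rybko and Shlosman [12] treat closed networks of single server queues, and Bramson, Lu and Prabhakar [2] treat load balancing. For loss systems with randomized routing, Vasantam, Mukhopadhyay and Mazumdar [15] prove insensitivity of the fixed point and support its global stability numerically.

The use of time reversal below is inspired by Kelly [8], and Theorem 1 has the flavor of fluctuation relations such as that of Hatano and Sasa [7]. Decomposing an exit at an earlier visit to the equilibrium is the classical scheme of [5].

**2. The model and its equilibrium points.** The possible occupancies of a node form a finite set $\mathcal X\subset\mathbb N^K$. It contains the unit vectors $f_k$, and with any $n$ it contains every $n'\le n$. The case of [1] is $\mathcal X=\{n:\sum_kA_kn_k\le C\}$.

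Class $k$ is described by a finite nonzero measure $\lambda_k$ on finite sequences $s=(s_1,\dots,s_J)$ of positive numbers. Its mass $|\lambda_k|$ is the arrival rate per node. With $\sigma=s_1+\dots+s_J$, the only assumption is

$$\sum_k\int\big(J+\sigma\log(2+\sigma)\big)\,d\lambda_k<\infty. \tag{1}$$

The logarithm is needed only in Section 6. Put $\bar J=\sum_k\int J\,d\lambda_k$.

A *customer* is a list $c=(k,t_1,\dots,t_{J+1})$ with $t_{j+1}=t_j+s_j$. The $t_j$ are its *epochs* and $[t_j,t_{j+1})$ is its $j$th *leg*. Let $\Lambda$ be the measure on customers given on class $k$ by $dt_1\otimes\lambda_k(ds)$, $t_1\in\mathbb R$.

The nodes receive independent Poisson processes of customers, with intensity $\Lambda$ restricted to $\{t_1>0\}$. The first leg is offered to the arrival node. Each later leg is offered to a node chosen uniformly among the $N-1$ nodes other than the one being left. A node with occupancy $n$ accepts a class $k$ leg if $n+f_k\in\mathcal X$. Otherwise the customer disappears.

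The state $X^N(t)$ is the set of pairs (customer, node) present at time $t$. This is a Markov process, homogeneous when epochs are measured from the current time. A configuration is *feasible* if all its occupancies are in $\mathcal X$. Let $Y^N(t)\in\mathcal P(\mathcal X)$ be the empirical distribution of the occupancies, and set

$$q_k(y)=\sum_{n:\,n+f_k\in\mathcal X}y_n,\qquad q^N(t)=\big(q_k(Y^N(t))\big)_{1\le k\le K}.$$

Paths are right continuous. For vectors, $|\cdot|$ is the $\ell^1$ norm, and $H(\cdot\mid\cdot)$ denotes relative entropy. As in [1],

$$\nu_\rho(n)=\frac1{Z(\rho)}\frac{\rho^n}{n!},\qquad Z(\rho)=\sum_{n\in\mathcal X}\frac{\rho^n}{n!},\qquad\text{so that}\quad q_k(\nu_\rho)=\partial_k\log Z(\rho).$$

*Initial states.* The Lebesgue–Poisson measure of a finite measure $m$ is the measure $\sum_nm^{\otimes n}/n!$ on finite sets. The integral of $\prod_{c\in S}r(c)$ against it is $\exp\int r\,dm$.

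Let $\Lambda_t$ be the restriction of $\Lambda$ to $\{t_1\le t<t_{J+1}\}$, and let $j(t)$ be the index of the leg containing $t$. Let $\Pi_t$ be the Lebesgue–Poisson measure of the product of $\Lambda_t$ with the counting measure on the nodes. An initial law is *admissible* if

$$\mathbb E\sum_{S\subset X^N(0)}F(S)\le\int F\,d\Pi_0\qquad\text{for all }F\ge0. \tag{2}$$

Any random subset of the stationary network with infinite capacities satisfies (2). This covers the empty state. It also covers the stationary state, which exists and is unique because the infinite capacity network empties infinitely often.

For a function $0\le r\le1$ on customers, with $\rho_k=\int_{\text{class }k}r\,d\Lambda_0$, the law

$$Z(\rho)^{-N}\,\mathbb 1_{\{S\text{ feasible}\}}\prod_{c\in S}r(c)\;\Pi_0(dS) \tag{3}$$

is also admissible, because subsets of feasible sets are feasible. Under (3) the nodes are independent, with occupancy law $\nu_\rho$.

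A sequence of initial laws is *regular* if their relative entropies with respect to some admissible laws are $O(N)$. This allows, for example, independent nodes with any given occupancy distribution.

LEMMA 1. *Suppose that the initial law is admissible.*

(a) *The law of $X^N(t)$, with epochs measured from $t$, is admissible.*

(b) *Let $B$ be a set of customers with $e\Lambda(B)\le\varepsilon$. The probability that at least $\varepsilon N$ customers of $B$ are initially present or arrive later is at most $(e\Lambda(B)/\varepsilon)^{\varepsilon N}$.*

(c) *For all $\varepsilon,M>0$ there is $\delta>0$ such that, on any given interval of length $\delta$, the oscillation of $Y^N$ exceeds $\varepsilon$ with probability at most $e^{-MN}$.*

PROOF. Inequality (2) says that the factorial moment measures are bounded by those of a Poisson process. Such a bound is preserved by adding independent Poisson arrivals and by moving customers without blocking, since the moves preserve the counting measure on nodes. It is also preserved by deleting customers. This gives (a).

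It also bounds by $(N\Lambda(B))^m/m!$ the probability of finding $m$ customers in $B$, which gives (b). For (c), apply (b) to the customers having an epoch in the interval. They form a set of measure at most $2\bar J\delta$, and each accounts for at most $4/N$ of the oscillation. □

*Two insensitive functions.* Define

$$w_{k,j}=\int s_j\mathbb 1_{\{J\ge j\}}\,d\lambda_k=\Lambda_t(\text{class }k,\ j(t)=j),$$

$$R_k(x)=\sum_{j\ge1}w_{k,j}x^{j-1},\qquad U_k(\rho_k)=\max_{0\le x\le1}\Big(x\rho_k-\sum_{j\ge1}w_{k,j}\frac{x^j}{j}\Big).$$

Write $R(q)=(R_k(q_k))_k$ and $\mathcal R=\prod_k[R_k(0),R_k(1)]$. A class is *mobile* if $w_{k,2}>0$. For the other classes the corresponding side of $\mathcal R$ is a single point. Set

$$\phi(\rho)=\sum_kU_k(\rho_k)-\log Z(\rho),\qquad g(y)=\min_{\rho\in\mathcal R}\big[H(y\mid\nu_\rho)+\phi(\rho)\big]. \tag{4}$$

Call $\nu_\rho$ an *equilibrium point* if

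$$\rho_k=R_k\big(q_k(\nu_\rho)\big),\qquad1\le k\le K, \tag{5}$$

and let $\mathcal E$ be the set of equilibrium points.

In the exponential model of [1], with moving rates $\gamma_k$ and service rates $\mu_k>0$, one has $R_k(x)=|\lambda_k|/(\mu_k+\gamma_k-\gamma_kx)$. Then $\phi$ is the function (19) of [1], up to a constant. The function $g$ agrees with the function (16) of [1] wherever the class means are at most $|\lambda_k|/\mu_k$.

PROPOSITION 1. (a) *The solutions of (5) are the critical points of $\phi$ in the relative interior of $\mathcal R$. Every local minimum of $\phi$ on $\mathcal R$ is one of them.*

(b) *The function $g$ is continuous. The minimum in (4) is attained at a unique point $\rho(y)$, which is continuous in $y$. If $\nu_\rho\in\mathcal E$, then $\rho(\nu_\rho)=\rho$ and $g(\nu_\rho)=\phi(\rho)$.*

PROOF. For a mobile class, $U_k'=R_k^{-1}$, so $\partial_k\phi=R_k^{-1}(\rho_k)-q_k(\nu_\rho)$. Since $0<q_k(\nu_\rho)<1$, this derivative is negative on the lower face of $\mathcal R$ and positive on the upper face. This gives (a).

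With $m_k=\sum_nn_ky_n$, the bracket in (4) equals

$$\sum_ny_n\log(n!\,y_n)+\sum_k\big(U_k(\rho_k)-m_k\log\rho_k\big).$$

It is jointly continuous, and strictly convex in $\rho\in\mathcal R$. If $y=\nu_\rho\in\mathcal E$, then $m_k=\rho_kq_k(\nu_\rho)$, so its derivatives in the mobile coordinates vanish at $\rho$. □

**3. An energy function on paths.** Let $q:\mathbb R\to[0,1]^K$ be a measurable path. For a class $k$ customer write

$$x_j=q_k(t_j),\qquad P_1=1,\qquad P_j=x_2x_3\cdots x_j.$$

Put $v_1=0$ and $v_j(P)=(1-1/j)P^{j/(j-1)}$ for $j\ge2$. Define

$$\Gamma_j(P,x)=v_j(P)-Px+\frac{x^j}j,\qquad d_j(P,x)=\Gamma_j(P,x)-\Gamma_{j+1}(Px,x).$$

The *energy* and the *dissipation* of $q$ are

$$V_t[q]=\int v_{j(t)}(P_{j(t)})\,d\Lambda_t,\qquad D_T[q]=\int\sum_{j=2}^Jd_j(P_j,x_{j+1})\mathbb 1_{\{0<t_{j+1}\le T\}}\,d\Lambda.$$

Associated with $q$ is the finite measure on configurations

$$\mathbf m_t^q(dS)=e^{-NV_t[q]}\,\mathbb 1_{\{S\text{ feasible}\}}\prod_{c\in S}P_{j(t)}(c)\;\Pi_t(dS).$$

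It depends only on the values of $q$ up to time $t$. For constant $q$, let $\xi_q$ be the law of one node under (3) with $r=q_k^{j(0)-1}$.

PROPOSITION 2. (a) *For $j\ge2$, $d_j$ is a continuous function from $[0,1]^2$ to $[0,1]$ that vanishes only when $P=x^{j-1}$.*

(b) *One has $A_T[q]\ge V_T[q]-V_0[q]+D_T[q]$, where*

$$A_T[q]=\int\sum_{j=1}^JP_j\big(x_j\mathbb 1_{\{0<t_j\le T\}}-x_{j+1}\mathbb 1_{\{0<t_{j+1}\le T\}}\big)\,d\Lambda.$$

(c) *For $B\subset\mathcal P(\mathcal X)$,*

$$\mathbf m_t^q(Y^N\in B)\le(N+1)^{|\mathcal X|}\exp\big(-N\inf\nolimits_Bg\big).$$

*If $q$ is constant, then $\mathbf m_0^q=e^{-N\phi(R(q))}\xi_q^{\otimes N}$.*

PROOF. (a) For $j\ge2$ let $\Theta_j(u)=\int_1^u(a^{1/(j-1)}-1)\,da$. For $u\ne1$, the sequence $\Theta_j(u)$ is positive and strictly decreasing in $j$. If $x>0$ and $u=P/x^{j-1}$, then

$$\Gamma_j(P,x)=x^j\Theta_j(u),\qquad\Gamma_{j+1}(Px,x)=x^{j+1}\Theta_{j+1}(u).$$

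Hence $d_j\ge0$, with equality only if $u=1$. For $x=0$, $d_j=v_j(P)$. Finally, $0\le\Gamma_j\le1$.

(b) Substitute $Px=v_j(P)+x^j/j-\Gamma_j(P,x)$ in $A_T[q]$. All terms are integrable because $\bar J<\infty$. The terms $v_j$ give $V_T[q]-V_0[q]$. The terms $x^j/j$ cancel, since for a fixed itinerary both $t_j$ and $t_{j+1}$ are distributed according to Lebesgue measure. What remains is the integral of

$$\sum_{j=1}^J\big(\Gamma_j(P_j,x_{j+1})\mathbb 1_{\{0<t_{j+1}\le T\}}-\Gamma_j(P_j,x_j)\mathbb 1_{\{0<t_j\le T\}}\big).$$

Here $\Gamma_1(1,\cdot)=0$ and $\Gamma_2(P_2,x_2)=0$. Pair the end of each leg with the start of the next, using $P_{j+1}=P_jx_{j+1}$. This produces $d_j(P_j,x_{j+1})$ for $2\le j<J$. If $J\ge2$, the last leg produces $\Gamma_J\ge d_J$.

(c) Let $\rho_k=\int_{\text{class }k}P_{j(t)}\,d\Lambda_t$, so that $\rho\in\mathcal R$. Integrating $v_j(P_j)\ge P_jx-x^j/j$ over each class gives $V_t[q]\ge\sum_kU_k(\rho_k)$, with equality for constant $q$. Thus $\mathbf m_t^q$ is a law of the form (3) multiplied by a constant at most $e^{-N\phi(\rho)}$. Under that law, $Y^N=y$ has probability at most $e^{-NH(y\mid\nu_\rho)}$. Sum over the possible values of $y$ and use (4). □

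Say that $q$ *$\varepsilon$-tracks* the network on $(0,T]$ if, for all $k$ and all $t$ in this interval,

$$\min\Big(1,\frac N{N-1}q_k^N(t)\Big)\le q_k(t)\le q_k^N(t)+\varepsilon. \tag{6}$$

THEOREM 1 (Energy inequality). *Start the network from the measure $\mathbf m_0^q$, with $N\ge1+1/\varepsilon$. The distribution of $X^N(T)$, restricted to the event (6), is at most*

$$\exp\big(N(2\bar J\varepsilon T-D_T[q])\big)\,\mathbf m_T^q.$$

PROOF. A *history* is the set of customers present at time $0$ or accepted during $(0,T]$, each with the list of the nodes it occupies up to time $T$. Almost surely, distinct customers have distinct epochs.

Accepted class $k$ arrivals have total intensity $N|\lambda_k|q_k^N$. If a class $k$ customer is rejected during a move at time $t$, the node it has just left can accept class $k$. So this rejection had probability $N(1-q_k^N(t))/(N-1)$. Given $X^N(0)$, a possible history therefore has density

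$$\exp\Big(-N\sum_k|\lambda_k|\int_0^Tq_k^N(t)\,dt\Big)\prod_{\text{accepted moves}}\frac1{N-1}\ \prod_{\text{rejected moves}}\frac{N(1-q_k^N(t))}{N-1}. \tag{7}$$

The reference measure is the Lebesgue–Poisson measure of $\Lambda$ for the new customers and the counting measure for the lists of nodes. On the event (6), the exponential is at most its value with $q_k-\varepsilon$ in place of $q_k^N$, and each rejection factor is at most $1-q_k(t)+2\varepsilon$. These bounds do not involve the nodes.

Fix the customers, the number of legs that each performs, and the configuration at time $T$. Count the compatible lists of nodes, including the initial nodes, by going backward in time. When the end $t$ of a class $k$ leg is reached, $X^N(t)$ is already determined. The node of that leg must be able to accept class $k$ in $X^N(t)$, so there are at most $Nq_k^N(t)\le Nq_k(t)$ choices. If the leg is followed by an accepted move, there are also at most $N-1$ choices, hence at most $(N-1)q_k(t)$ by (6).

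Each accepted move thus contributes at most $q_k(t)$. Include the factors $P_{j(0)}$ of the initial measure. A customer present at time $T$ then has weight $P_{j(T)}$. A customer that leaves during $(0,T]$, at the end of its $j$th leg, has weight

$$NP_jx_{j+1}(1-x_{j+1}+2\varepsilon)\quad\text{if }j<J,\qquad NP_Jx_{J+1}\quad\text{if }j=J.$$

Integration over the set of departed customers gives the exponential of the $\Lambda$-integral of the sum of these weights. Now $P_jx_{j+1}(1-x_{j+1})=P_jx_{j+1}-P_{j+1}x_{j+1}$. The product of this exponential with the one from (7) is therefore at most $\exp(N(2\bar J\varepsilon T-A_T[q]))$.

The other factors form the measure $e^{N(V_T[q]-V_0[q])}\mathbf m_T^q$. Proposition 2(b) concludes the proof. □

COROLLARY 1. *If the network is started from $\mathbf m_0^q$, then for all $T>0$ and $a\in\mathbb R$,*

$$\limsup_{N\to\infty}\frac1N\log\mathbb P\Big(\sup_{t\le T}g(Y^N(t))\ge a\Big)\le-a.$$

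PROOF. The initial measure is an admissible law multiplied by $e^{O(N)}$. Fix $\varepsilon$ and $M$. By Lemma 1(c), two things hold outside a set of measure $e^{-MN}$. The supremum is attained up to $\varepsilon$ on a fixed finite grid of times. Also, the network is $\varepsilon$-tracked by a member of a fixed finite family of step functions.

Extend each step function by $q$ on $(-\infty,0]$. Apply Theorem 1 and Proposition 2(c) to each function and each grid time. Then let $\varepsilon\to0$ and $M\to\infty$. □

**4. Convergence to equilibrium.** Theorem 1 will show that a limiting trajectory has finite total dissipation. To use this, one needs to know how the nodes behave when the path $q^N$ is given.

*A single node.* Let $q:\mathbb R\to[0,1]^K$ be continuous. Put $z_1=1$ and $z_j=x_1\cdots x_{j-1}$. The *node driven by $q$* is a single node to which legs are offered according to a Poisson process on the whole time axis, the $j$th leg of $c$ having intensity $z_j(c)\Lambda(dc)$.

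This input is a thinning of the one for $q\equiv1$, which is the input of a stationary $M/G/\infty$ queue with finite load. So there are arbitrarily early instants covered by no offered leg, and the state of the node is well defined.

Call $q$ *balanced* if, for each $k$ and $\lambda_k$-almost every itinerary, $s_2,\dots,s_J$ are periods of $q_k$. Constant paths are balanced, and for them the next lemma is the classical insensitivity theorem.

LEMMA 2. *If $q$ is balanced, then $\rho_k=\int_{\text{class }k}z_{j(t)}\,d\Lambda_t$ does not depend on $t$. The legs present at time $t$ in the node driven by $q$ are distributed as the offered legs covering $t$, conditioned to be feasible. In particular the occupancy has law $\nu_\rho$.*

PROOF. Shifting a customer by $s_j$ does not change $z_j$. Hence the rate $\theta_k(t)$ at which offered class $k$ legs start at time $t$ equals the rate at which they end at time $t$. So $\rho$ is constant.

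Start the node at a time $t'<t$ from the stated law. With respect to the Lebesgue–Poisson measure of the legs meeting $[t',t]$, a feasible history with occupancy path $n(\cdot)$ has density

$$Z(\rho)^{-1}\exp\Big(-\sum_k\int_{t'}^t\theta_k(u)\mathbb 1_{\{n(u)+f_k\in\mathcal X\}}\,du\Big).$$

This is also the density for the node run backward from the stated law at time $t$, each leg being offered at its right endpoint. The state at time $t$ therefore has the stated law.

Let $t'\to-\infty$. With probability tending to one, the initial legs end before $(t+t')/2$ and an uncovered instant occurs between that time and $t$. The initial state is then forgotten. □

*Relaxation of the nodes.* Let $\mathcal U$ be a finite partition of $(0,\infty)$ into intervals. The *mark* of a leg in progress is the interval containing its remaining length. The *marked occupancy* $\tau=(\tau_{k,u})$ of a node counts its legs by class and mark. Let $\widetilde Y^N(t)$ be the empirical distribution of the marked occupancies. Let $\widetilde\nu[q]$ be the law of the marked occupancy, at time $0$, of the node driven by $q$.

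LEMMA 3. *Fix a continuous path $q$, a partition $\mathcal U$, and $\eta,M>0$. There exist integers $L,n$ and $\varepsilon>0$ with the following property. Call a time $t\ge L$ bad if*

$$\sup_{-L\le u\le0}|q^N(t+u)-q(u)|\le\varepsilon\quad\text{and}\quad|\widetilde Y^N(t)-\widetilde\nu[q]|>\eta. \tag{8}$$

*For large $N$ and every admissible initial law, any $n$ given times at mutual distances at least $L$ are all bad with probability at most $e^{-MN}$.*

PROOF. Fix a small $a>0$. Choose an integer $L_1$, and then a subdivision of $[-L_1,0]$ into small cells, so that the following holds with probability at least $1-a$ for the node driven by $q$: some instant of $[-L_1,0]$ is uncovered, and no small cell contains two endpoints of offered legs.

Take $(-\infty,-L_1)$ and the intervals of $\mathcal U$ as further cells. The *type* of a leg meeting $[-L_1,0]$ consists of its class and the cells of its two endpoints. The above event is determined by the numbers of offered legs of each type. When it occurs, these numbers also determine the marked occupancy at time $0$. Let $b$ be the mean number of legs meeting $[-L_1,0]$ when $q\equiv1$.

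Call a customer *exceptional* if $J>\ell$ or $\sigma>\ell$, and *ordinary* otherwise. Choose the integer $\ell$ so large that exceptional customers contribute at most $a$ to $b$. By Lemma 1(b), it can also be arranged that, except with probability $e^{-(M+1)N}$, at most $aN/(1+b)$ of them are present during any given unit interval. Put $L=L_1+\ell$.

Translate the cells by $t$. Ordinary customers with a leg meeting $[t-L_1,t]$ arrive after $t-L$. Condition on the past up to $t-L$. Work on the event that the first inequality in (8) and the bound on exceptional customers hold on $[t-L,t]$. On this event, each of the following statements fails with conditional probability at most $e^{-cN}$, where $c>0$ does not depend on the past.

(i) *The numbers of offered ordinary legs of the various types differ from $N$ times their single node means by at most $3aN$ in total.* Indeed, the conditional probability of accepting a class $k$ leg at time $t+u$ is within $2\varepsilon$ of $q_k(u)$. These numbers can thus be coupled between those obtained from independent acceptance tests with probabilities $q_k\pm2\varepsilon$, truncated to $[0,1]$. The latter are compound Poisson variables with jumps at most $\ell$. Take $\varepsilon$ small and apply Chernoff's bound.

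(ii) *Outside $O(aN)$ nodes, the vectors of these numbers at the different nodes coincide with $N$ independent copies of the single node vector.* To see this, draw the destinations of the ordinary legs of each type from a separate sequence of independent uniform nodes. Redraw independently when the node obtained is the one being left, which has probability $1/N$. If a Poisson number of terms of each sequence were used, with $N$ times the single node mean, the vectors would be exactly independent copies. By (i), only $O(aN)$ terms have to be added, removed or redrawn.

(iii) *Only $O(aN)$ nodes hold an exceptional customer at time $t$, or at a time of $[t-L_1,t]$ when an ordinary leg is offered to them.* Indeed, $O((1+b)N)$ ordinary legs are offered, and each meets an exceptional customer with conditional probability at most $2a/(1+b)$.

At the remaining nodes the exceptional customers have no effect. Apply Hoeffding's inequality to the independent copies in (ii). This gives $|\widetilde Y^N(t)-\widetilde\nu[q]|=O(a)$, with an absolute constant, outside a further event of probability $e^{-cN}$.

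For small $a$, successive conditioning now bounds the probability that $n$ times are all bad by $(4e^{-cN})^n+nLe^{-(M+1)N}$. Take $n>(M+1)/c$. □

*Trajectories of finite cost.* Give the space of paths the topology of locally uniform convergence. For a path $y$, set

$$I(y)=\sup_O\ \liminf_{N\to\infty}\Big(-\frac1N\log\sup\mathbb P(Y^N\in O)\Big).$$

Here $O$ runs over the open balls centered at $y$, and the inner supremum is over admissible initial laws. Let $\mathcal S_M=\{I\le M\}$.

By Lemma 1(c) and the Arzelà–Ascoli theorem, there is a compact set of continuous paths each of whose neighborhoods contains $Y^N$ except with probability $e^{-(M+1)N}$, for large $N$. Since $I$ is lower semicontinuous, $\mathcal S_M$ is a compact subset of this set. A finite covering argument shows that, for every neighborhood $O$ of $\mathcal S_M$ and large $N$,

$$\sup\mathbb P(Y^N\notin O)\le e^{-MN}. \tag{9}$$

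By Lemma 1(a), $\mathcal S_M$ is stable under forward time shifts.

THEOREM 2. *Every $y\in\bigcup_M\mathcal S_M$ satisfies $\operatorname{dist}(y(t),\mathcal E)\to0$ as $t\to\infty$. If $\mathcal E$ is finite, $y(t)$ converges to one of its points.*

*For regular initial laws, the sequence $(Y^N)$ is tight and each of its limits is carried by $\bigcup_M\mathcal S_M$.*

PROOF. Let $y\in\mathcal S_M$. Put $q(t)=q(y(t))$ for $t>0$, and $q\equiv1$ for $t\le0$. By (2), an admissible law is at most $e^{NV_0[q]}\mathbf m_0^q$. When $Y^N$ is close enough to $y$ and $N$ is large, the path $\min(1,q+\varepsilon)$ $2\varepsilon$-tracks the network on $(0,T]$. Apply Theorem 1 and Proposition 2(c) to this path and let $\varepsilon\to0$. This gives

$$D_T[q]\le M+V_0[q]-\min g\qquad\text{for all }T. \tag{10}$$

The shifts of $y$ are equicontinuous. Let $y^\infty$ be a locally uniform limit on $\mathbb R$ of $y(T_i+\cdot)$, with $T_i\to\infty$, and put $q^\infty=q(y^\infty)$. By (10) and dominated convergence, $q^\infty$ has zero dissipation on every interval.

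By Proposition 2(a), almost every customer then satisfies $P_j=x_{j+1}^{j-1}$ for $2\le j\le J$. By induction, $x_2=x_3=\dots=x_{J+1}$. Since $q^\infty$ is continuous, it is balanced. Let $\rho$ be the load given by Lemma 2.

Suppose that $|y^\infty(0)-\nu_\rho|>2\eta>0$. Apply Lemma 3 to $q^\infty$, with a single mark and with $M+1$ in place of $M$. Choose $n$ of the $T_i$ that are large and far apart. They are all bad whenever $Y^N$ is close enough to $y$. Hence $I(y)\ge M+1$, a contradiction.

The same argument applies to every shift of $y^\infty$, so $y^\infty\equiv\nu_\rho$. Then $q^\infty$ is constant and $\rho=R(q^\infty)$, which is (5). Thus every limit point of $y(t)$ lies in $\mathcal E$. The set of limit points is connected, which settles the case of finite $\mathcal E$.

Finally, suppose that the initial relative entropies are at most $\kappa N$. The entropy inequality and (9) give $\limsup_N\mathbb P(Y^N\notin O)\le\kappa/M$ for every neighborhood $O$ of $\mathcal S_M$. As $M$ is arbitrary, the last assertion follows. □

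COROLLARY 2. *In the stationary network, $\operatorname{dist}(Y^N(0),\mathcal E)\to0$ in probability. If $\mathcal E=\{\nu_\rho\}$, the occupancies of any fixed number of nodes are asymptotically independent with law $\nu_\rho$.*

PROOF. Any limit of $(Y^N)$ is a stationary process that approaches $\mathcal E$, so it lies in $\mathcal E$. The second assertion follows by exchangeability. □

The second assertion applies whenever all classes require the same capacity. Indeed, the $q_k(\nu_\rho)$ are then a common decreasing function of $\sum_k\rho_k$ and the $R_k$ are nondecreasing, so (5) has only one solution.

**5. A dimension reduction for stability.** From now on $\nu^*=\nu_{\rho^*}$ is an isolated point of $\mathcal E$. Write $q^*=q(\nu^*)$ and $\phi^*=\phi(\rho^*)$.

Say that $\nu^*$ is *stable* if for each $\varepsilon>0$ there is $a>0$ with the following property. When the nodes are initially independent with a common law $\xi$ such that $H(\xi\mid\xi_{q^*})<a$, every limit of $(Y^N)$ almost surely stays within $\varepsilon$ of $\nu^*$ and converges to $\nu^*$. The perturbation may affect the itineraries of the initial customers as well as their numbers.

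For $h>0$, let $C_h$ be the connected component of $\{\phi\le\phi^*+h\}$ containing $\rho^*$. Let $W_h$ be the component of $\{g\le\phi^*+h\}$ containing $\nu^*$. It is a closed neighborhood of $\nu^*$. By Proposition 1(b),

$$\rho(W_h)\subset C_h. \tag{11}$$

In particular, if $\rho^*$ is the only solution of (5) in $C_h$, then $W_h\cap\mathcal E=\{\nu^*\}$.

THEOREM 3. *The point $\nu^*$ is stable if and only if $\rho^*$ is a local minimum of $\phi$.*

PROOF. Let $q$ be constant and $H(\xi\mid\xi_q)<\infty$. The initial laws $\xi^{\otimes N}$ are then regular. By the law of large numbers, outside an event of vanishing probability their density with respect to $\xi_q^{\otimes N}$ is at most $e^{N(H(\xi\mid\xi_q)+\eta)}$, for any $\eta>0$. Proposition 2(c) and Corollary 1 show that every limit of $(Y^N)$ satisfies

$$g(y(t))\le\phi(R(q))+H(\xi\mid\xi_q)\qquad\text{for all }t\ge0. \tag{12}$$

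Suppose that $\rho^*$ is a local minimum. Being an isolated critical point, it is a strict local minimum, so $C_h$ shrinks to $\{\rho^*\}$ as $h\downarrow0$. By (4) and (11), $W_h$ shrinks to $\{\nu^*\}$. Fix a small $h$, and take $a<h$ so small that $y(0)\in W_h$. By (12) with $q=q^*$, the path stays in $W_h$. By Theorem 2 it converges to $\nu^*$.

Suppose that $\rho^*$ is not a local minimum. There are constants $q$ arbitrarily close to $q^*$ with $\phi(R(q))<\phi^*$. Since $q^*\in(0,1)^K$, one has $H(\xi_q\mid\xi_{q^*})\to0$ as $q\to q^*$. Starting from $\xi_q^{\otimes N}$, inequality (12) keeps $g(y(t))$ at most $\phi(R(q))<g(\nu^*)$. By Theorem 2 the path approaches $\mathcal E\setminus\{\nu^*\}$, which is at a positive distance from $\nu^*$. □

**6. Metastability of the finite network.** Let $\rho^*$ be a local minimum. The *depth* of its well is

$$\Delta=\sup\{h>0:\ \rho^*\text{ is the only critical point of }\phi\text{ in }C_h\}>0.$$

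When the only critical points of $\phi$ are two minima and a saddle point between them, $\Delta$ is the height of the saddle above $\rho^*$.

THEOREM 4. *Let $0<h<\Delta$ and $\eta>0$. Let $\mathcal T_N=\inf\{t\ge0:Y^N(t)\notin W_h\}$.*

(a) *There is $T$ such that, for large $N$, every admissible initial law and every $t\ge T$,*

$$\mathbb P(t<\mathcal T_N\le t+1)\le e^{-N(h-\eta)}.$$

(b) *If the initial law is $\xi_{q^*}^{\otimes N}$, then*

$$\lim_{N\to\infty}\mathbb P\big(\mathcal T_N\ge e^{N(h-\eta)}\big)=1.$$

*If moreover $\mathcal E\ne\{\nu^*\}$, then $\mathbb P(\mathcal T_N\le e^{\kappa N})\to1$ for some $\kappa<\infty$.*

The error in Theorem 1 grows with time, so that theorem cannot be applied directly on an exponential time scale. The next lemma restarts it after a visit to $\nu^*$. A set of configurations is *symmetric* if it is invariant under permutations of the nodes.

LEMMA 4. *For an integer $L$, let $\mathcal U$ consist of $(L,\infty)$ and $L^3$ intervals of length $\delta=L^{-2}$. Let $F$ be the event that*

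$$|\widetilde Y^N(0)-\widetilde\nu[q^*]|\le\varepsilon,\qquad\sup_{0\le t\le L}|q^N(t)-q^*|\le\varepsilon,$$

*and at most $\eta'N$ customers are present at both times $0$ and $L$.*

*For each $\eta>0$ there is $\eta'>0$ such that, for every large $L$, there are $\varepsilon>0$ and a path $q^\circ$ with the following property. For large $N$, all admissible initial laws and all symmetric sets $B$,*

$$\mathbb P\big(F,\ X^N(L)\in B\big)\le e^{N(\phi^*+\eta)}\,\mathbf m_L^{q^\circ}(B).$$

PROOF. In this proof $o(1)$ refers to the limits $N\to\infty$, $\varepsilon\to0$, $L\to\infty$, taken in this order. In particular $\varepsilon\le\delta$. Put $m_k=\rho_k^*q_k^*$. By Lemma 2, on feasible marked occupancies,

$$\widetilde\nu[q^*](\tau)=\frac1{Z(\rho^*)}\prod_{k,u}\frac{\rho_{k,u}^{\tau_{k,u}}}{\tau_{k,u}!},$$

where $\sum_u\rho_{k,u}=\rho_k^*$, and $\rho_{k,u}\le\bar J\delta$ for each bounded mark $u$. Below, sums and products over $u$ run over the bounded marks only. With this convention let $\rho_k'=\sum_u\rho_{k,u}$. By (1),

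$$\theta:=|\rho^*-\rho'|\le\sum_k\int\sigma\mathbb 1_{\{\sigma>L\}}\,d\lambda_k=o(1/\log L). \tag{13}$$

Condition on an initial state satisfying the first inequality defining $F$. An initial customer is *frozen* if its mark is $(L,\infty)$, and *active* otherwise. Let $M_{k,u}$ be the numbers of active customers by class and mark, and let $M_0$ be their sum.

*Step 1: Relaxing the constraints.* In a history on $[0,L]$, remove each active customer from its initial node at the left endpoint of its mark. For the first mark, this means just after time $0$. Leave its later legs unchanged. The resulting *relaxed history* is feasible. At any time only $O(\delta N)$ customers are missing. So on $F$, the number of its nodes that can accept class $k$ is at most $(N-1)\bar q_k$, where $\bar q_k=q_k^*+\kappa_0\delta$ and $\kappa_0$ does not depend on $L$.

In (7), bound the exponential using $q_k^N\ge q_k^*-\delta$, and bound each rejection factor by $\bar b_k=1-q_k^*+2\delta$. Drop the requirement that consecutive nodes of a customer differ.

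Let $\iota$ be an assignment of initial nodes to the active customers. Let $G(\iota)$ be the integral of the resulting bound over the feasible relaxed histories that start from $\iota$ and satisfy three conditions: they obey the bound $(N-1)\bar q_k$, they end in $B$, and they retain at most $\eta'N$ initial customers. The conditional probability to be estimated is at most $G(\iota_0)$, where $\iota_0$ is the true assignment.

*Step 2: Symmetry.* The function $G$ is invariant under permutations of the nodes that hold no frozen customer. Because of the relaxation, it is also invariant under exchanging the initial nodes of two active customers with the same class and mark. The orbit of $\iota_0$ has size

$$\Omega=\frac{N'!}{\prod_\tau N'_\tau!}\cdot\frac{\prod_{k,u}M_{k,u}!}{\prod_{i=1}^N\prod_{k,u}\tau_{k,u}(i)!}.$$

Here $\tau(i)$ is the marked occupancy of node $i$, $N'$ is the number of nodes without frozen customers, and $N'_\tau$ is the number of these with marked occupancy $\tau$.

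Apply Stirling's formula and let $\varepsilon\to0$. Then $N^{-1}\log(\Omega/N^{M_0})$ tends to

$$\frac{Z(\rho')}{Z(\rho^*)}\log Z(\rho')+\sum_k\rho_k'q_k^*(\log q_k^*-1)+\sum_{k,u}\frac{\partial_kZ(\rho^*)-\partial_kZ(\rho')}{Z(\rho^*)}\rho_{k,u}\log\rho_{k,u}+O(\theta).$$

The term $O(\theta)$ comes from the factorials at nodes with a frozen customer. As there are $L^3$ bounded marks, the last sum is $O(\theta\log L)$. By (13),

$$\frac{N^{M_0}}\Omega=Z(\rho^*)^{-N}\exp\Big(N\sum_km_k(1-\log q_k^*)+o(1)N\Big). \tag{14}$$

*Step 3: Backward summation.* One has $G(\iota_0)\le\Omega^{-1}\sum_\iota G(\iota)$. In this sum the initial nodes of the active customers are free, so the nodes can be counted backward as in Theorem 1. Simultaneous removals are undone in any order, which can only reduce the number of choices. The weights are as follows.

A new customer that is on its $j$th leg at time $L$ has weight $\bar q_k^{j-1}$.

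A departed customer that performed $i$ legs in $[0,L]$ has weight at most $N\bar q_k^i\bar b_k$ if it was rejected, and at most $N\bar q_k^i$ otherwise. Since $q_k^*<1$, uniformly in $j$,

$$\sum_{i=1}^{j-1}\bar q_k^i\bar b_k=q_k^*-(q_k^*)^j+O(\delta),\qquad\bar q_k^j=(q_k^*)^j+O(\delta).$$

So the departed new customers contribute, together with the exponential in (7), at most

$$\exp\Big(-N\int_{\{t_1>0\}}(q_k^*)^{j(L)}\,d\Lambda_L+O(\delta L)N\Big)=\exp\Big(-N\sum_km_k+o(1)N\Big).$$

By the same sum, an active customer that has departed has total weight at most $Nq_k^*(1+O(\delta))$.

An active customer that is still present after $i$ moves has weight at most $N\bar q_k^i$ times the uniform distribution of its final node.

Extract a factor $Nq_k^*$ from every active customer. Their product is $N^{M_0}\exp(N\sum_km_k\log q_k^*+o(1)N)$, and the extraction costs at most $(\min_kq_k^*)^{-\eta'N}$ for those still present. Together with (14), all these factors combine to at most

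$$e^{o(1)N}\,(\min\nolimits_kq_k^*)^{-\eta'N}\,Z(\rho^*)^{-N}. \tag{15}$$

*Step 4: Averaging over the initial state.* Let $q^\circ=\bar q$ on $(0,L]$ and $q^\circ=1$ elsewhere. Apart from the factor (15), the bound is a sum over the set $S\subset X^N(0)$ of surviving initial customers, and an integral over the new customers present at time $L$. Each customer present has the weight $P_{j(L)}$ computed with $q^\circ$. Frozen customers keep their nodes, and the other members of $S$ receive independent uniform nodes.

Extend the sum to all subsets $S$ and apply (2). The result is $e^{NV_L[q^\circ]}\mathbf m_L^{q^\circ}(B)$. By dominated convergence,

$$V_L[q^\circ]=\sum_kU_k(\rho_k^*)+o(1)=\phi^*+\log Z(\rho^*)+o(1).$$

Multiplying by (15), with $\eta'$ small, proves the lemma. □

PROOF OF THEOREM 4. (a) Take $M=h+1$, and call an event negligible if its probability is $O(e^{-MN})$. Apply Lemma 4 with $\eta/4$, and denote its parameters by $L_0$, $\mathcal U$, $\varepsilon_0$ and $\eta'$. By Lemma 1(b), $L_0$ can be taken so large that failure of the last condition in $F$ is negligible. Next apply Lemma 3 to the constant path $q^*$, with partition $\mathcal U$ and precision $\varepsilon_0$. This gives $L$, $n$ and $\varepsilon\le\varepsilon_0$.

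By (11) and Theorem 2, each path of $\mathcal S_M$ either leaves the closed set $W_h$ or converges to $\nu^*$. By compactness, there are $T$ and a neighborhood $O$ of $\mathcal S_M$ with the following property. Every path of $O$ that stays in $W_h$ during $[0,T]$ is within $\varepsilon$ of $\nu^*$ on an interval $[i,i+nL+L_0]\subset[0,T]$, for some integer $i$.

Use Lemma 1(a) to move the origin of time to $t-T$, and suppose that the exit occurs in $(T,T+1]$. By (9), outside a negligible event there is such an interval. By Lemma 3, outside another negligible event, one of the times $i+L,\dots,i+nL$ is not bad. Hence, up to negligible events, $F$ occurs on an interval $[t_0,t_0+L_0]\subset[0,T]$ with $t_0$ an integer.

The jumps of $Y^N$ are $O(1/N)$ and $g$ is uniformly continuous. At the exit time, therefore, $g(Y^N)\ge\phi^*+h-\eta/4$ for large $N$. The probability of reaching this level within time $T+1$ is a symmetric function of the starting configuration. Apply the Markov property at time $t_0+L_0$, then Lemma 4 and Corollary 1. For each $t_0$ this gives the bound

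$$\exp\big(N(\phi^*+\eta/4)-N(\phi^*+h-\eta/4)+o(N)\big).$$

Summing over the finitely many $t_0$ proves (a).

(b) With probability tending to one, $Y^N(0)\in W_h$. Proposition 2(c) and Corollary 1 then give $\mathbb P(\mathcal T_N\le T)\to0$. Summing (a), with $\eta/2$ in place of $\eta$, proves the lower bound.

For the upper bound, prescribe occupancies of the $N$ nodes whose empirical distribution tends to another equilibrium point. This distribution is eventually outside $W_h$. Choose $a>0$ with $\lambda_k(s_1>a)>0$ for all $k$, and consider the intervals $I_i=[2ie^N,2ie^N+a]$, $i\ge1$.

Call a customer *long* if $\sigma>e^N$, and *short* otherwise. Call $i$ a *success* if no short itinerary covers the left endpoint of $I_i$, and the short arrivals during $I_i$ are exactly the prescribed numbers at each node, all with $s_1>a$. These events are independent of each other and of the long customers. Their probabilities are at least $e^{-\kappa_1N}$ for some constant $\kappa_1$.

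By (1) and (2), the expected number of long itineraries meeting a given $I_i$ tends to zero. So with probability tending to one, half of the first $e^{(\kappa_1+1)N}$ intervals meet no long itinerary, and one of these is a success. At the end of that interval, $Y^N\notin W_h$. □

*A network with two classes.* Take $A_1=1$ and $A_2=C$. In the proof of their Proposition 7, Antunes et al. [1] find, for large $C$, $\gamma_1=\gamma_2=1$ and $\mu_1=\mu_2=0$, arrival rates $\alpha_1,\alpha_2$ for which their function has two local minima. Both lie strictly below its minimum on a line separating them.

Taking $\mu_k>0$ adds $\mu_1\rho_1+\mu_2\rho_2$ to this function. The two wells persist for small $(\mu_1,\mu_2)$. By Sard's theorem, all critical points are nondegenerate for almost every such pair.

Theorems 2–4 then apply to every network satisfying (1) with

$$w_{k,j}=\alpha_k(1+\mu_k)^{-j}.$$

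For example, $J$ may be geometric and the residence times constant or Pareto, with mean $1/(1+\mu_k)$. A customer may also repeat the same random residence time at every node. All these networks have the same equilibrium points and the same stable ones, of which there are at least two. Each stable point is metastable, with the same exponent in the lower bound on its lifetime.
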